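\documentclass[leqno, 10pt]{amsart}
\usepackage{amssymb, amscd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rdim}{rdim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\newterm}{\textsf}

\title{Rouquier dimension of toric varieties by clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Favero--Huang and
Hanlon--Hicks--Lazarev that the Rouquier dimension of a normal toric variety
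equals its Krull dimension. We extend the Koszul resolution of the diagonal of
the torus by allowing poles along the boundary, and then remove the poles with
a Frobenius splitting. The argument works over any field and applies directly
to singular and non-complete varieties.
\end{abstract}

\maketitle

\section{Introduction}

The \newterm{generation time} of an object $G$ in a triangulated category
counts the cones required to build all objects from $G$, when shifts, finite
sums and summands cost nothing. The least possible generation time is the
\newterm{Rouquier dimension} of the category. For the bounded derived category
$D^b(X)$ of coherent sheaves on a variety $X$, Rouquier \cite{Rou08} proved
that $\rdim D^b(X)\geq \dim X$. Orlov \cite{Orl09} proved equality for smooth
curves and predicted it in every dimension.

\begin{conjecture}[Orlov]
If $X$ is a smooth quasi-projective variety, then $\rdim D^b(X)=\dim X$.
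\end{conjecture}

See \cite{KP26} for a recent account of the known cases. This note gives a new
proof of the toric case, which needs neither smoothness nor
quasi-projectivity.

\begin{theorem}[=Corollary \ref{cor: main}]\label{thm: main intro}
If $X$ is a normal toric variety, then $\rdim D^b(X)=\dim X$.
\end{theorem}

The theorem is due to Favero--Huang \cite{FH23}, who used the
coherent-constructible correspondence, and independently to
Hanlon--Hicks--Lazarev \cite{HHL24}, who built a cellular resolution of the
diagonal of length $\dim X$ for smooth $X$. Borisov--Han \cite{BH25} simplified
the proof of its exactness; see also \cite{BCSY25}. The shortest earlier proof
we know is that of Brown--Erman \cite{BE24}. For $X$ simplicial and projective,
they normalize the diagonal in Cox coordinates and bound the length of its free
resolution using Hochster's theorem on normal semigroup rings and the
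Auslander--Buchsbaum formula. One passes from such a resolution of the diagonal
to Theorem \ref{thm: main intro} by compactifying, resolving singularities, and
using that toric singularities are rational.

Our proof uses none of these tools, because it never resolves the diagonal of
$X$. To bound generation time, it is enough to find the diagonal as a direct
summand of a short complex, whatever other cohomology that complex may have.

\begin{theorem}[=Theorem \ref{thm: diagonal}]
Let $X$ be a normal toric variety of dimension $n$. In $D^b(X\times X)$, the
sheaf $\cO_\Delta$ is a direct summand of a complex
\[
A_n\boxtimes B_n\to\dots\to A_0\boxtimes B_0
\]
with $A_i$ and $B_i$ coherent sheaves on $X$.
\end{theorem}

Over the open torus, the Koszul complex has this form. Clearing denominators
extends it to a complex $K$ on $X\times X$ through which the inclusion
$\cO_\Delta\subseteq\Delta_*\cO(bD)$ factors, where $D$ is the toric boundary
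and $b\geq 0$. We then push forward along the toric Frobenius $x\mapsto x^m$,
with $m>b$, and keep only the monomials that are $m$-th powers. This removes
the poles, since a multiple of $m$ that is at least $-b$ cannot be negative.

The resulting generator is a sum of Frobenius pushforwards of sheaves
$\cO(aD)$. We do not recover the additional information in \cite{FH23, HHL24}
that, for smooth $X$, the summands of the pushforwards of $\cO$ already
suffice.

\section*{Acknowledgment}
The ingredients are known; we claim only their combination. The toric Frobenius
was proposed as a source of generators by Bondal \cite{Bon06} and was applied
to Orlov's conjecture by Ballard--Duncan--McFaddin \cite{BDM19}; see
\cite{BILMP23} for Frobenius generation in positive characteristic. Lemma
\ref{lem: splitting} is the standard toric splitting \cite{Smi00, Fuj07,
Pay09}, and using it to absorb a divisor is familiar from proofs of vanishing
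theorems. Lemma \ref{lem: compact} is standard. Proposition \ref{prop: time} is
a form of the usual diagonal bound \cite{Rou08, BF12}, combined with a
finiteness argument of the kind found in \cite{BV03}. We include proofs of all
three. Resolving the diagonal only over a dense open set also occurs in proofs
that Rouquier dimension is finite \cite{Rou08, IT16}.

\section*{Notation and conventions}
\begin{itemize}
\item The field $k$ is arbitrary. Varieties are integral, separated and of
finite type over $k$. A normal toric variety is the variety of a finite fan.
\item We view $D^b(X)$ as a full subcategory of the derived category $D(X)$ of
all $\cO_X$-modules. Functors are underived unless marked with $\mathbf L$ or
$\mathbf R$.
\item $\langle G\rangle_1$ consists of the summands of finite sums of shifts of
$G$, and $\langle G\rangle_{d+1}$ of the summands of extensions of an object of
$\langle G\rangle_1$ by one of $\langle G\rangle_d$. The generation time $t(G)$
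is the least $d$ with $\langle G\rangle_{d+1}=D^b(X)$.
\item The projections are $p,q\colon X\times X\to X$, the diagonal embedding is
$\Delta$, and $\cO_\Delta:=\Delta_*\cO_X$. For quasi-coherent sheaves $A$ and
$B$ we set $A\boxtimes B:=p^*A\otimes q^*B$. Its sections over a product
$U\times U'$ of affine opens are $A(U)\otimes_k B(U')$.
\end{itemize}

\section{Generation time for split diagonals}

We begin with a way of clearing denominators in the derived category. It will
be used twice.

\begin{lemma}\label{lem: compact}
Let $Y$ be a noetherian scheme and $P$ a bounded complex of coherent sheaves on
$Y$. Let $L$ be a bounded complex of quasi-coherent sheaves which is a directed
union of quasi-coherent subcomplexes $L_\alpha$. Then every morphism $P\to L$
in $D(Y)$ factors through some $L_\alpha$.
\end{lemma}

\begin{proof}
We show that $\varinjlim\Hom(P,L_\alpha[i])\to\Hom(P,L[i])$ is bijective for
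all $i$. By stupid truncation and the five lemma, we may assume that $P$ and
$L$ are sheaves. Locally $P$ has a resolution by free modules of finite rank,
so $\mathcal Ext^s(P,-)$ commutes with directed colimits. So does $H^r(Y,-)$,
because $Y$ is noetherian \cite[Proposition III.2.9]{Har77}. The spectral
sequence $H^r(Y,\mathcal Ext^s(P,-))\Rightarrow\Ext^{r+s}(P,-)$ gives the
claim.
\end{proof}

\begin{definition}
Let $X$ be a variety. A \newterm{box complex of length $n$} is a complex
\[
C=(A_n\boxtimes B_n\to\dots\to A_0\boxtimes B_0)
\]
on $X\times X$, in degrees $-n,\dots,0$, with $A_i$ and $B_i$ coherent sheaves
on $X$.
\end{definition}

\begin{proposition}\label{prop: time}
If $\cO_\Delta$ is a direct summand in $D(X\times X)$ of a box complex $C$ of
length $n$, then
\[
t(B_0\oplus\dots\oplus B_n)\leq n.
\]
\end{proposition}

\begin{proof}
As $C$ lies in degrees $\leq 0$, the projection $C\to\cO_\Delta$ is represented
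by a map of complexes. For any bounded complex $E$ of coherent sheaves on $X$,
it therefore gives a commutative square
\[
\begin{CD}
p^*E\otimes^{\mathbf L}C @>>> p^*E\otimes^{\mathbf L}\cO_\Delta\\
@VVV @VVV\\
p^*E\otimes C @>>> p^*E\otimes\cO_\Delta.
\end{CD}
\]
The top arrow has a right inverse. The right arrow is an isomorphism, since
both $\cO_{X\times X}$ and $\cO_\Delta$ are flat over $X$ via $p$. Hence the
bottom arrow has a right inverse. Its target is $\Delta_*E$, so $E$ is a direct
summand of
\[
\Phi:=\mathbf Rq_*(p^*E\otimes C).
\]

Compute $\mathbf Rq_*$ with the alternating \v Cech complex of a finite affine
cover of the first factor. This presents $\Phi$ as the total complex of
\[
V_n\otimes_k B_n\to\dots\to V_0\otimes_k B_0,
\]
where $V_i$, the total \v Cech complex of $E\otimes A_i$, is a bounded complex
of vector spaces.

Consider those subcomplexes $\Phi_W\subseteq\Phi$ obtained by replacing each
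$V_i$ with a finite-dimensional subcomplex $W_i$. Any choice of
finite-dimensional graded subspaces $W_i\subseteq V_i$ can be enlarged to give
such a subcomplex. Indeed, working down from $i=n$, replace $W_i$ by
$W_i+dW_i$, and then enlarge $W_{i-1}$ until $W_{i-1}\otimes_k B_{i-1}$
contains the image of $W_i\otimes_k B_i$. Finitely many vectors suffice because
this image is coherent. Thus $\Phi$ is the directed union of the $\Phi_W$.

By Lemma \ref{lem: compact}, the split inclusion $E\to\Phi$ factors through
some $\Phi_W$, so $E$ is a summand of $\Phi_W$. Now $\Phi_W$ has a filtration
with the $n+1$ quotients $(W_i\otimes_k B_i)[i]\cong (H^*(W_i)\otimes_k
B_i)[i]$, each a finite sum of shifts of $B_i$. Therefore
$E\in\langle B_0\oplus\dots\oplus B_n\rangle_{n+1}$.
\end{proof}

\section{Application to toric varieties}

Let $X$ be the toric variety of a fan in $\mathbb R^n$, with affine charts
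$U_\sigma$ and reduced boundary divisor $D$. Its open torus is
\[
T=\Spec R,\qquad R:=k[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
Let $\cQ$ be the pushforward of $\cO_T$ to $X$, so that $\cQ(U_\sigma)=R$ for
every cone $\sigma$. It is the increasing union of the coherent subsheaves
$\cO(aD)$, $a\in\mathbb Z$, given by
\begin{equation}\label{eq: sections}
\Gamma(U_\sigma,\cO(aD))=\operatorname{span}_k\{x^u : \langle u,v\rangle\geq -a
\text{ for all primitive ray generators $v$ of $\sigma$}\}.
\end{equation}
The case $a=0$ is $\cO_X$. For $m\geq1$, the \newterm{toric Frobenius}
$F=F_m\colon X\to X$ is the finite $k$-morphism with
$F^{-1}(U_\sigma)=U_\sigma$ and $F^*x^u=x^{mu}$.

\begin{lemma}\label{lem: Koszul}
There are an integer $b\geq0$ and a box complex $K$ of length $n$ such that the
inclusion $\cO_\Delta\subseteq\Delta_*\cO(bD)$ factors in $D(X\times X)$ as
\[
\cO_\Delta\xrightarrow{\ s\ }K\xrightarrow{\ \mu\ }\Delta_*\cO(bD).
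\]
\end{lemma}

\begin{proof}
The elements $x_l\otimes1-1\otimes x_l$, $1\leq l\leq n$, form a regular
sequence generating the kernel of the multiplication $R\otimes_kR\to R$. Let
$K^\infty$ be their Koszul complex on the sheaf $\cQ\boxtimes\cQ$. Over every
chart $U_\sigma\times U_\tau$, the sheaves $\cQ\boxtimes\cQ$ and $\Delta_*\cQ$
have sections $R\otimes_kR$ and $R$. So multiplication is a quasi-isomorphism
$\mu\colon K^\infty\to\Delta_*\cQ$, and the inclusion
$\cO_\Delta\subseteq\Delta_*\cQ$ lifts to a morphism $\cO_\Delta\to K^\infty$
in $D(X\times X)$.

Choose $c\geq0$ such that $x_1,\dots,x_n$ are global sections of $\cO(cD)$.
Multiplication by $1$ or by $x_l$ sends $\cO(aD)$ into $\cO((a+c)D)$. Hence,
for each $a\geq0$, the sheaves
\[
K^a_i:=\cO((a-ic)D)^{\oplus\binom ni}\boxtimes\cO((a-ic)D),
\qquad 0\leq i\leq n,
\]
form a box subcomplex $K^a\subseteq K^\infty$, and $K^\infty$ is the increasing
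union of the $K^a$. By Lemma \ref{lem: compact}, our lift factors through a
morphism $s\colon\cO_\Delta\to K^a$ for some $a$.

Put $K:=K^a$ and $b:=2a$. Then $\mu$ maps $K$ into $\Delta_*\cO(bD)$. The
composite $\mu s\colon\cO_\Delta\to\Delta_*\cO(bD)$ is a morphism between
sheaves in degree $0$, hence an ordinary map of sheaves. Followed by the
injection into $\Delta_*\cQ$ it is the inclusion, so it is itself the
inclusion.
\end{proof}

\begin{lemma}\label{lem: splitting}
If $0\leq b<m$, there is an $\cO_X$-linear map $\pi\colon F_*\cO(bD)\to\cO_X$
with $\pi(1)=1$.
\end{lemma}

\begin{proof}
Define $\pi\colon F_*\cQ\to\cQ$ on every chart by
\[
\pi(x^u):=\begin{cases}x^{u/m}&\text{if }u\in m\mathbb Z^n,\\
0&\text{otherwise.}\end{cases}
\]
It is $\cO_X$-linear since $\pi(x^{mw}x^u)=x^w\pi(x^u)$. If
$\langle mw,v\rangle\geq-b>-m$, then the integer $\langle w,v\rangle$ is
nonnegative. By \eqref{eq: sections}, $\pi$ therefore maps $F_*\cO(bD)$ into
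$\cO_X$.
\end{proof}

\begin{theorem}\label{thm: diagonal}
In $D^b(X\times X)$, the sheaf $\cO_\Delta$ is a direct summand of a box
complex of length $n$.
\end{theorem}

\begin{proof}
Take $K$ and $b$ from Lemma \ref{lem: Koszul}, and let $m>b$. Since $F\times F$
is finite, $(F\times F)_*$ agrees with its derived functor on bounded complexes
of coherent sheaves. It takes $A\boxtimes B$ to $F_*A\boxtimes F_*B$ and
$\Delta_*A$ to $\Delta_*F_*A$. In particular, $C:=(F\times F)_*K$ is a box
complex of length $n$. Pushing forward $s$ and $\mu$ gives the two middle
arrows of
\[
\cO_\Delta\xrightarrow{1\mapsto1}\Delta_*F_*\cO_X\longrightarrow C
\longrightarrow\Delta_*F_*\cO(bD)\xrightarrow{\Delta_*\pi}\cO_\Delta.
\]
By Lemma \ref{lem: Koszul}, they compose to the inclusion. By Lemma
\ref{lem: splitting}, the whole composite sends $1$ to $1$, so it is the
identity.
\end{proof}

\begin{corollary}\label{cor: main}
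Every normal toric variety $X$ satisfies
\[
\rdim D^b(X)=\dim X.
\]
With $a$, $c$ and $m$ as above, the minimum is attained by
$G:=\bigoplus_{i=0}^nF_*\cO((a-ic)D)$.
\end{corollary}

\begin{proof}
As in the earlier proofs, we use Rouquier's lower bound: every reduced
separated scheme $Y$ of finite type over a field satisfies
$\dim Y\leq\rdim D^b(Y)$. Thus
\begin{align*}
n&\leq\rdim D^b(X)&&\text{by \cite[Proposition 7.17]{Rou08}}\\
&\leq t(G)&&\text{by definition}\\
&\leq n&&\text{by Theorem \ref{thm: diagonal} and Proposition
\ref{prop: time}.}\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $X=\mathbb P^1$, so that $D=[0]+[\infty]$, and take $a=c=1$. The
differential $\cO\boxtimes\cO\to\cO(D)\boxtimes\cO(D)$ of $K^1$ vanishes on the
diagonal and also on the two lines $\{0\}\times X$ and $X\times\{0\}$. So $K^1$
is not a resolution of the diagonal. The sections of its cokernel supported on
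the diagonal form the sheaf $\Delta_*\cO(2D-2[0])$, which contains
$\cO_\Delta$; this gives $s$. With $b=2$ and $m=3$ we get
$G=F_*\cO(D)\oplus F_*\cO\cong\cO^{\oplus4}\oplus\cO(-1)^{\oplus2}$, whose
summands are Beilinson's generators.
\end{example}

\begin{remark}
The same proof shows that $\rdim D^b(X)=\dim X$ for every
\newterm{globally $F$-regular} variety over a perfect field of positive
characteristic. This condition says that $X$ is normal and that, for each
effective Weil divisor $Z$, the map $\cO_X\to F_*\cO(Z)$ splits for some
iterate $F$ of the absolute Frobenius \cite{Smi00, SS10}. It takes the place of
Lemma \ref{lem: splitting}.

To adapt Lemma \ref{lem: Koszul}, assume $n=\dim X\geq1$ and let $T=\Spec R$ be
any nonempty smooth affine open subset. Its complement is a divisor $D$
(possibly empty), and again $\cQ=\bigcup_a\cO(aD)$. Over $R\otimes_kR$, the
module $R$ has a resolution of length $n$ by finitely generated projectives,
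beginning with $R\otimes_kR$ and free in all degrees but the last. Make the
last term free by adding a finitely generated projective summand on which the
differential is zero. This gives a complex $K^\infty$ of finite sums of
$\cQ\boxtimes\cQ$ for which $\mu\colon K^\infty\to\Delta_*\cQ$ has a right
inverse in $D(X\times X)$, so the lift $\cO_\Delta\to K^\infty$ still exists.
Choose $c$ so that all entries of the differentials lie in
$\Gamma(\cO(cD))\otimes_k\Gamma(\cO(cD))$, and continue as before. In Theorem
\ref{thm: diagonal}, read $F\times F$ as the corresponding iterate of the
absolute Frobenius of $X\times X$. It takes $A\boxtimes B$ to
$F_*A\boxtimes F_*B$ because $k$ is perfect.
\end{remark}

\begin{thebibliography}{BILMP23}

\bibitem[BCSY25]{BCSY25} C.~Berkesch, L.~Cranton Heller, G.~G.~Smith, and
J.~Yang, \emph{Cellular free resolutions for normalizations of toric ideals},
arXiv:2512.17871.

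\bibitem[BDM19]{BDM19} M.~R.~Ballard, A.~Duncan, and P.~K.~McFaddin, \emph{The
toric Frobenius morphism and a conjecture of Orlov}, Eur. J. Math. \textbf{5}
(2019), 640--645.

\bibitem[BE24]{BE24} M.~K.~Brown and D.~Erman, \emph{A short proof of the
Hanlon--Hicks--Lazarev Theorem}, Forum Math. Sigma \textbf{12} (2024),
arXiv:2303.14319.

\bibitem[BF12]{BF12} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of
tilting objects}, Int. Math. Res. Not. (2012), no.~11, 2607--2645.

\bibitem[BH25]{BH25} L.~Borisov and Z.~Han, \emph{Hanlon--Hicks--Lazarev
resolution revisited}, arXiv:2509.11077.

\bibitem[BILMP23]{BILMP23} M.~R.~Ballard, S.~B.~Iyengar, P.~Lank,
A.~Mukhopadhyay, and J.~Pollitz, \emph{High Frobenius pushforwards generate the
bounded derived category}, arXiv:2303.18085.

\bibitem[Bon06]{Bon06} A.~Bondal, \emph{Derived categories of toric varieties},
Oberwolfach Rep. \textbf{3} (2006), 284--286.

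\bibitem[BV03]{BV03} A.~Bondal and M.~Van den Bergh, \emph{Generators and
representability of functors in commutative and noncommutative geometry}, Mosc.
Math. J. \textbf{3} (2003), 1--36.

\bibitem[FH23]{FH23} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull
dimension for normal toric varieties}, arXiv:2302.09158.

\bibitem[Fuj07]{Fuj07} O.~Fujino, \emph{Multiplication maps and vanishing
theorems for toric varieties}, Math. Z. \textbf{257} (2007), 631--641.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem[HHL24]{HHL24} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions
of toric subvarieties by line bundles and applications}, Forum Math. Pi
\textbf{12} (2024), arXiv:2303.03763.

\bibitem[IT16]{IT16} S.~B.~Iyengar and R.~Takahashi, \emph{Annihilation of
cohomology and strong generation of module categories}, Int. Math. Res. Not.
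(2016), no.~2, 499--535.

\bibitem[KP26]{KP26} Y.~Khromenkov and D.~Pirozhkov, \emph{Rouquier dimension
of gluings of curve-like categories}, arXiv:2612.20281.

\bibitem[Orl09]{Orl09} D.~Orlov, \emph{Remarks on generators and dimensions of
triangulated categories}, Mosc. Math. J. \textbf{9} (2009), 153--159.

\bibitem[Pay09]{Pay09} S.~Payne, \emph{Frobenius splittings of toric
varieties}, Algebra Number Theory \textbf{3} (2009), 107--119.

\bibitem[Rou08]{Rou08} R.~Rouquier, \emph{Dimensions of triangulated
categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[Smi00]{Smi00} K.~E.~Smith, \emph{Globally $F$-regular varieties:
applications to vanishing theorems for quotients of Fano varieties}, Michigan
Math. J. \textbf{48} (2000), 553--572.

\bibitem[SS10]{SS10} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and
log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

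\end{thebibliography}

\end{document}
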